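\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\Oi}{O(\lambda^{-\infty})}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The wave-heat system on Gevrey domains]{Optimal energy decay for the wave-heat system on typical Gevrey domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regularity of the reflecting wall governs the typical rate of energy decay in a wave-heat system with stable trapped rays. For almost every wave domain of Gevrey class $\alpha>1$, in any dimension and for every interface, the energy of classical solutions is $o((\log t)^{-2\alpha})$. For planar domains with a strictly convex reflecting outer wall this rate is almost surely sharp. The same holds for the damped wave equation. Sharpness comes from whispering gallery quasimodes with error $\exp(-c\lambda^{1/\alpha})$, and the upper bound shows that this exponent cannot be improved. No symmetry or integrability is assumed.
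\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega_-$ and $\Omega_+$ be disjoint bounded domains in $\RR^d$, $d\ge2$, which meet along an interface $\Gamma$, and let $\nu$ be the outer unit normal of $\Omega_-$. This paper is concerned with the system
\begin{equation}\label{eq:PDE}
\left\{\begin{aligned}
u_{tt}&=\Delta u\ \text{ in }\Omega_-,&u&=0\ \text{ on }\partial\Omega_-\setminus\Gamma,\\
w_t&=\Delta w\ \text{ in }\Omega_+,&w&=0\ \text{ on }\partial\Omega_+\setminus\Gamma,\\
u_t&=w\ \text{ on }\Gamma,&\qquad\dn u&=\dn w\ \text{ on }\Gamma.
\end{aligned}\right.
\end{equation}
The solution with initial data $z_0=(u,u_t,w)|_{t=0}$ has energy
$$E_{z_0}(t)=\frac12\int_{\Omega_-}\big(|\nabla u|^2+|u_t|^2\big)+\frac12\int_{\Omega_+}|w|^2,$$
and $\dot E_{z_0}=-\int_{\Omega_+}|\nabla w|^2$ for classical solutions. We ask how fast the energy decays in a typical geometry in which some billiard rays never reach $\Gamma$.

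System \eqref{eq:PDE} is a standard simplified model of fluid-structure interaction \cite{RZZ,ZZ}. Without trapped rays the decay is polynomial \cite{ALT,Duy,ZZ}. For general smooth geometries one has $E_{z_0}(t)=O((\log t)^{-2})$ by \cite{Fat}; see \cite{Hey} for recent extensions and \cite{Bur,Leb} for the classical analogues for waves. The examples known to us in which this bound is attained rely on separation of variables. So does the theorem of Batty, Paunonen and Seifert \cite{BPS} that the sharp rate on a rectangle is $t^{-2/3}$, which prompted the present work. For stable trapping in a non-integrable billiard the true rate appears not to be known. Lazutkin's quasimodes \cite{Laz} exclude every power of $t$. For analytic and Gevrey systems Popov \cite{Pop00,Pop04} constructed quasimodes with stretched exponential error, with an exponent limited by a Diophantine condition. In the other direction, the general resolvent bound for obstacles has been improved outside a small set of frequencies \cite{LSW}, but a decay rate requires a bound at all frequencies.

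Fix $\alpha>1$. A function is of \emph{Gevrey class} $\alpha$ if $\|f\|_{C^k}\le CR^kk!^\alpha$ for some $C,R$ and all $k$. For periodic functions this means that the Fourier coefficients are $O(e^{-c|k|^{1/\alpha}})$. Let $\Omega_0$ be any domain with boundary of this class, scaled so that $\overline{\Omega_0}\subset(-\pi,\pi)^d$. Let $X_1,X_2,\dots$ list, in order of increasing $|k|$, the vector fields
$$\varepsilon e^{-|k|^{1/\alpha}}\cos(k\cdot x)\,\mathbf e_i,\qquad \varepsilon e^{-|k|^{1/\alpha}}\sin(k\cdot x)\,\mathbf e_i,\qquad k\in\ZZ^d,\ 1\le i\le d,$$
where $\varepsilon>0$ is any number for which $\sum_n\|X_n\|_{C^1}\le1/2$. With $\xi_n$ independent and uniformly distributed on $[-1,1]$, put
$$\Phi=\mathrm{id}+\sum_{n\ge1}\xi_nX_n,\qquad\Omega_-=\Phi(\Omega_0).$$
Then $\Omega_-$ is a random domain of Gevrey class $\alpha$, as close to $\Omega_0$ as we wish. The mild admissibility conditions on $(\Omega_+,\Gamma)$ are given in Section~\ref{sec:sg}.

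\begin{thm}\label{thm:int}
Almost surely the following holds for all admissible $(\Omega_+,\Gamma)$. Classical solutions of \eqref{eq:PDE} satisfy
$$E_{z_0}(t)=o\big((\log t)^{-2\alpha}\big),\qquad t\to\infty.$$
If $d=2$ and the outer boundary curve of $\Omega_-$ has positive curvature and does not meet $\Gamma$, then this rate is sharp.
\end{thm}

The second part covers a strictly convex body with a heat-conducting inclusion of any shape, since positive curvature passes from $\Omega_0$ to $\Omega_-$ for small $\varepsilon$. An exceptional set is unavoidable: for concentric circles, Bessel functions show that the rate is $(\log t)^{-2}$.

Section~\ref{sec:sg} sets up the semigroup and reduces the resolvent estimate to the Dirichlet problem in $\Omega_-$. In Section~\ref{sec:ub} we prove the upper bound. If an eigenfunction of a typical domain is very small near $\Gamma$, then so are its shape derivatives, and this forces it to be small on every part of the wall visible from $\Gamma$. This is a quantitative counterpart of the genericity arguments of \cite{Uhl}, and it uses the propagation of smallness of Logunov and Malinnikova \cite{LoM}. In Section~\ref{sec:opt} we prove the lower bound by treating about $\lambda^{1/\alpha}$ invariant circles of the billiard map as successive barriers. Such a picture of tunnelling is familiar in physics \cite{BSU}. To exclude resonant transmission we use the fact that modes on different circles react differently to a deformation, an idea taken from \cite{GH,Has}. Section~\ref{sec:energy} deduces the decay rates.

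Domains are connected, and unmarked norms of functions are $L^2$-norms. We write $R(z,A)=(z-A)^{-1}$. The letters $c,C$ denote positive constants which may change from line to line, and $\lesssim$, $\asymp$ denote inequalities up to such constants.

\section{Well-posedness}\label{sec:sg}

Let $H^1_\Gamma(\Omega_\pm)$ consist of the $H^1$-functions whose trace vanishes off $\Gamma$. We call $(\Omega_+,\Gamma)$ \emph{admissible} if $\Omega_+$ is Lipschitz, $\Gamma$ is non-empty and relatively open in both boundaries, $\overline\Gamma\ne\partial\Omega_-$, and the two spaces $H^1_\Gamma(\Omega_\pm)$ have the same traces on $\Gamma$. The last condition holds if $\Gamma$ is a whole boundary component or has Lipschitz boundary. It provides bounded extensions across $\Gamma$ in both directions.

Let $\mathcal V$ be the space of pairs in $H^1_\Gamma(\Omega_-)\times H^1_\Gamma(\Omega_+)$ with equal traces on $\Gamma$. Give $Z=H^1_\Gamma(\Omega_-)\times L^2(\Omega_-)\times L^2(\Omega_+)$ the energy norm. Define $A(u,v,w)=(v,\Delta u,\Delta w)$ on those $(u,v,w)\in Z$ for which $(v,w)\in\mathcal V$, $\Delta u,\Delta w\in L^2$ and
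\begin{equation}\label{eq:weak}
\int_{\Omega_-}(\nabla u\cdot\nabla p+p\Delta u)+\int_{\Omega_+}(\nabla w\cdot\nabla q+q\Delta w)=0,\qquad(p,q)\in\mathcal V.
\end{equation}
Then \eqref{eq:PDE} reads $\dot z=Az$, and classical solutions are those with $z_0\in D(A)$. For $s\in\RR$ let $M(s)\ge1$ be the least constant such that
\begin{equation}\label{eq:M}
\|u\|_{H^1}\le M(s)\sup_p\bigg|\int_{\Omega_-}(\nabla u\cdot\nabla p-s^2up)\bigg|,\qquad u\in H^1_0(\Omega_-),
\end{equation}
where $p$ ranges over the unit ball of $H^1_\Gamma(\Omega_-)$. The first assertion below is standard \cite{ZZ}. A reduction to the wave domain similar to the second appears in \cite{Hey}.

\begin{thm}\label{thm:sg}
The operator $A$ generates a contraction semigroup $(T(t))_{t\ge0}$ and has no spectrum on $i\RR$. Moreover $\|R(is,A)\|\lesssim s^4M(s)^2$ for $|s|\ge1$.
\end{thm}

\begin{proof}
By \eqref{eq:weak}, $\R\langle Az,z\rangle=-\|\nabla w\|^2$. To solve $Az=(f,g,h)$, take $v=f$, find $w$ from a Dirichlet problem, and find $u$ from \eqref{eq:weak} and the Riesz theorem. So $A$ is invertible and the Lumer--Phillips theorem applies.

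If the supremum in \eqref{eq:M} vanishes, the extension of $u$ by zero across $\Gamma$ solves the Helmholtz equation, so $u=0$. Since $H^1\subset L^2$ is compact, it follows that $M(s)<\infty$.

Now let $s\neq0$, $\|z\|=1$, and suppose that $(is-A)z=(f,g,h)$ has norm $\delta^2\le1$. The constants below are uniform for $|s|\ge1$. We have $\|\nabla w\|\le\delta$. Testing $isw=\Delta w+h$ against a fixed bump function and using the Poincar\'e inequality gives $\|w\|_{H^1}\lesssim\delta$. Choose $\tilde w$ with $(\tilde w,w)\in\mathcal V$ and $\|\tilde w\|_{H^1}\lesssim\delta$. Then $u-(f+\tilde w)/(is)$ lies in $H^1_0(\Omega_-)$. By \eqref{eq:weak} and the equation $\Delta u=-s^2u-isf-g$, the supremum in \eqref{eq:M} for this function is $O(|s|\delta)$. Hence $\|u\|_{H^1}\lesssim|s|M(s)\delta$, and since $v=isu-f$ we obtain $1\lesssim s^2M(s)\delta$. A spectral point on $i\RR$ would be an approximate eigenvalue, so both claims follow.
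\end{proof}

\section{Resolvent estimates}\label{sec:res}

\subsection{An upper bound}\label{sec:ub}

\begin{thm}\label{thm:ub}
Almost surely, for every non-empty relatively open $\Gamma\subseteq\partial\Omega_-$ there is $C$ such that $M(s)\le\exp(C|s|^{1/\alpha})$ for large $|s|$. Consequently $\log\|R(is,A)\|\lesssim|s|^{1/\alpha}$ as $|s|\to\infty$.
\end{thm}

Write $\Omega=\Omega_-$. Let $\lambda_j^2$ be the Dirichlet eigenvalues of $\Omega$ in increasing order, with real orthonormal eigenfunctions $u_j$. Then $\lambda_j\asymp j^{1/d}$, and $\|\dn u_j\|\asymp\lambda_j$ by Rellich's identity. Put $\Lambda_j=j^{1/(d\alpha)}$. A sequence indexed by infinitely many $j$ is called \emph{moderate} if it is $O(e^{m\Lambda_j})$ for some $m$, and \emph{negligible} if it is $O(e^{-m\Lambda_j})$ for every $m$. If the reciprocal of a non-negative sequence is not moderate, then the sequence has a negligible subsequence.

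By means of $\Phi$ we regard $\fa(u,v)=\int_\Omega\nabla u\cdot\nabla v$ and $\fm(u,v)=\int_\Omega uv$ as forms on $H^1(\Omega_0)$. They depend analytically on $\Phi\in C^1$. A prime denotes the derivative in the direction of a field $X$, and we put $Y=X\circ\Phi^{-1}$. Let $u$ be an eigenfunction with eigenvalue $\lambda^2$ and let $v$ be smooth. Integrating the divergence of $Y(\nabla u\cdot\nabla v-\lambda^2uv)-(Y\cdot\nabla u)\nabla v-(Y\cdot\nabla v)\nabla u$ gives Hadamard's formula
\begin{equation}\label{eq:Had}
(\fa'-\lambda^2\fm')(u,v)=-\int_{\partial\Omega}\dn u\,(Y\cdot\nabla v)+\int_\Omega(Y\cdot\nabla u)(\Delta+\lambda^2)v.
\end{equation}
Set $H_{ik}(X)=\int_{\partial\Omega}(Y\cdot\nu)\,\dn u_i\,\dn u_k$. Our first lemma says that this matrix is nearly scalar on tight clusters of eigenvalues. It is used for both the upper and the lower bound.

\begin{lem}\label{lem:scalar}
Almost surely there is $C$ such that, for all $n$ and all $i<k$ with $\lambda_k^2-\lambda_i^2\le1$,
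$$|H_{ii}(X_n)-H_{kk}(X_n)|+|H_{ik}(X_n)|\le Cnk^4(\lambda_k^2-\lambda_i^2)^{1/4}.$$
\end{lem}

\begin{proof}
View the forms as operators on $H^1_0(\Omega_0)$ and let $K=\fa^{-1/2}\fm\,\fa^{-1/2}$. This compact operator has eigenvalues $\mu_j=\lambda_j^{-2}$ and orthonormal eigenvectors $\fa^{1/2}u_j/\lambda_j$. Vary $t=\xi_n$ with the other coordinates fixed. Then $K'$ and $K''$ are uniformly bounded. By analytic perturbation theory each $\mu_j$ is piecewise analytic, and for all but countably many $t$ the compression of $K'$ to each eigenspace is scalar.

The sum $S_l=\mu_1+\dots+\mu_l$ is the maximum of $\operatorname{tr}PK$ over orthogonal projections $P$ of rank $l$. Hence $|S_l'|\lesssim l$ and $S_l+Clt^2$ is convex, so $S_l'$ has total variation $O(l)$. For $g=\mu_i-\mu_k$, integration by parts now gives $\int g'^2g^{-1/2}\,\dd t=2\int(\sqrt g)'g'\,\dd t\lesssim k$, where $0/0=0$. Therefore
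$$N_{n,k}=\sum_{i<k}\bigg(\frac{(\mu_i'-\mu_k')^2}{(\mu_i-\mu_k)^{1/2}}+|S_i''|\bigg)$$
has expectation $O(k^2)$, and almost surely $\sum_{n,k}n^{-2}k^{-4}N_{n,k}<\infty$. This gives $|K'_{ii}-K'_{kk}|\lesssim nk^2g^{1/4}$.

If $g=0$ then $K'_{ik}=0$. Otherwise let $l<k$ be the last index with $\mu_l=\mu_i$. The second order perturbation formula gives $S_l''\ge-Cl+2|K'_{ik}|^2/g$, so $|K'_{ik}|\lesssim nk^2g^{1/2}$.

Finally, differentiating $K$ and the identity $\fa^{-1/2}\fa\,\fa^{-1/2}=1$ yields
$$K'_{ab}=(\fm'-\mu_a\fa')(u_a/\lambda_a,u_b/\lambda_b)+O(|\mu_a-\mu_b|).$$
For $a,b\in\{i,k\}$ this equals $\lambda_i^{-4}H_{ab}(X_n)+O(\lambda_k^2-\lambda_i^2)$, by \eqref{eq:Had}. Since $\lambda_i^4\lesssim k^2$, the lemma follows.
\end{proof}

Call a sequence of functions \emph{tame} if $\|f_j\|_{C^k}\le B_jR^kk!^\alpha$ for all $k$, with $R$ fixed and $B_j$ moderate. Tameness is preserved by products, derivatives and composition with fixed Gevrey maps.

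\begin{lem}\label{lem:tame}
\textup{(a)} Suppose that $(\Delta+\lambda_j^2)\psi_j=c_ju_j$, that $c_j$ and $\|\psi_j\|$ are moderate, and that $\psi_j|_{\partial\Omega}$ is tame. Then $\psi_j$ is tame on $\overline\Omega$. In particular $u_j$ is tame.

\textup{(b)} Let $\mathcal L_j$ be linear functionals of moderate norm on the periodic $C^1$ fields, with $\max_{n\le j^2}|\mathcal L_j(X_n)|$ negligible. If $f_j$ is tame on $\partial\Omega$, there are fields $X^j$ such that $X^j\circ\Phi^{-1}=f_j\nu$ on $\partial\Omega$ and $\mathcal L_j(X^j)$ is negligible.
\end{lem}

\begin{proof}
(a) We use the theorem on elliptic iterates \cite[Chapter~8, Theorem~1.2]{LiM}. It says that on a Gevrey domain the bounds
$$\|\Delta^l\psi\|\le R^l(2l)!^\alpha,\qquad\|\Delta^l\psi\|_{C^k(\partial\Omega)}\le R^{l+k}(2l+k)!^\alpha,\qquad k,l\ge0,$$
imply $\|\psi\|_{C^k}\le R_1^{k+1}k!^\alpha$. By the Baire category theorem $R_1$ can be taken to depend only on $R$ and $\Omega$. The hypotheses hold up to a moderate factor, because $\Delta^l\psi_j=(-\lambda_j^2)^l\psi_j+l(-\lambda_j^2)^{l-1}c_ju_j$ and $\lambda^k\le e^{\alpha\lambda^{1/\alpha}}k!^\alpha$.

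(b) Extend $(f_j\nu)\circ\Phi$ from $\partial\Omega_0$ along normals and multiply by a Gevrey cut-off. The resulting field $X^j$ has Fourier coefficients at most $B_je^{-c|k|^{1/\alpha}}$ with $B_j$ moderate. Fix $m$. The frequencies with $|k|^{1/\alpha}\le m\Lambda_j$ form a combination of $O(j)$ fields $X_n$ with moderate coefficients, so their contribution is negligible. The remaining frequencies contribute $O(e^{(C-cm)\Lambda_j})$ with $c,C$ independent of $m$. As $m$ is arbitrary, the claim follows.
\end{proof}

Fix a countable base of $\partial\Omega_0$. For $G$ the image under $\Phi$ of one of its members, consider the functional
$$F_{j,G}(p)=(\fa-\lambda_j^2\fm)(u_j,p)=\int_{\partial\Omega}p\,\dn u_j,\qquad p\in H^1_G(\Omega).$$
After pulling back to $\Omega_0$ it lies in a fixed Hilbert space. Where $\lambda_j$ is simple it depends smoothly on $\Phi$, up to an irrelevant sign.

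\begin{lem}\label{lem:gap}
Almost surely $(\lambda_{j+1}^2-\lambda_j^2)^{-1}$ is finite for large $j$ and moderate. Moreover, almost surely, if some $F_{j,G}$ is negligible along a subsequence, then so is $\max_{n\le j^2}\|\partial F_{j,G}/\partial\xi_n\|$.
\end{lem}

\begin{proof}
Suppose the gap is negligible along a subsequence. Put $\zeta=\dn u_j+i\dn u_{j+1}$ and $\mathcal L_j(X)=\int_{\partial\Omega}(Y\cdot\nu)\zeta^2$. By Lemma~\ref{lem:scalar} we may apply Lemma~\ref{lem:tame}(b) with $f_j=\bar\zeta^2$. Thus $\int|\zeta|^4$ is negligible, contrary to Rellich's identity.

Next fix $G$ and integers $m\ge1$, $l\ge2m$. Put $B=e^{3m\Lambda_j}$, $\eta=e^{-l\Lambda_j}$ and $F=F_{j,G}$. Call $\xi$ bad for $(j,n)$ if both gaps adjacent to $\lambda_j^2$ are at least $e^{-m\Lambda_j}$, while $\|F\|\le\eta^4$ and $\|\partial F/\partial\xi_n\|\ge\eta$. For large $j$, the Riesz formula for the eigenprojection shows that the first two derivatives of $F$ are bounded by $B$ within $C^1$-distance $B^{-1}$ of a bad point. Moving $\xi_n$ by $t$, where $|t|\le\eta/B$, therefore gives $\|F\|\ge\eta|t|/2-\eta^4$. So in each interval of length $\eta/B$ the bad values of $\xi_n$ form a set of diameter at most $4\eta^3$. The probability of being bad is thus $O(B\eta^2)$, which is summable over $j$ and $n\le j^2$. Now apply the Borel--Cantelli lemma for each $(G,m,l)$ and use the first assertion.
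\end{proof}

\begin{lem}\label{lem:LM}
Let $\psi_j$ be as in Lemma~\textup{\ref{lem:tame}(a)}, with $c_j$ negligible. Let $x_j\in\partial\Omega$ and $\rho_j\asymp\Lambda_j/\lambda_j$, and suppose that $\psi_j=0$ on $\partial\Omega\cap B(x_j,4\rho_j)$. If $\dn\psi_j$ is uniformly negligible on a third of the area of $\partial\Omega\cap B(x_j,\rho_j)$, then it is uniformly negligible on all of it.
\end{lem}

\begin{proof}
We use the following case of \cite[Theorem~5.1]{LoM}. Let $h$ solve a divergence form elliptic equation with Lipschitz coefficients in $B(0,3)$, and let $S\subset B(0,2)$ be a subset of a hyperplane with area at least $a>0$. Then
$$\sup_{B(0,2)}|\nabla h|\le C\Big(\sup_S|\nabla h|\Big)^{\beta}\Big(\sup_{B(0,3)}|\nabla h|\Big)^{1-\beta},$$
where $C$ and $\beta\in(0,1)$ depend only on $a$, the dimension, and the ellipticity and Lipschitz constants.

We reduce to this by lifting and reflecting, as in \cite{BM}. The function $h(x,t)=e^{\lambda_jt}(\psi_j-c_jtu_j/(2\lambda_j))$ is harmonic in $\Omega\times\RR$ and vanishes on the boundary near $(x_j,0)$. Its odd reflection in normal coordinates solves an equation with Lipschitz coefficients. Rescale by $\rho_j$, which tends to zero, and let $S$ be the product of the given set with $\{|t|\le\rho_j\}$. Since $e^{4\lambda_j\rho_j}$ is moderate, $\nabla h$ is moderate on the large ball and negligible on $S$. The result follows.
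\end{proof}

Say that two boundary points \emph{see} each other if the open segment between them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. From now on we fix $\xi$ for which the conclusions of Lemmas~\ref{lem:scalar} and~\ref{lem:gap} hold.

\begin{lem}\label{lem:see}
Suppose that $F_{j,G}$ is negligible along a subsequence and that $x_0$ sees $y_0\in G$. Then along this subsequence $\dn u_j$ is uniformly negligible on a neighbourhood of $x_0$.
\end{lem}

\begin{proof}
Let $e$ be the unit vector pointing from $x_0$ to $y_0$. Take a real Gevrey cut-off $\chi$ equal to $1$ near the segment $[x_0,y_0]$. Choose its support so thin that it meets $\partial\Omega$ only in a small piece $\Sigma_0$ near $x_0$ and a small piece $\Sigma_1\subset G$ near $y_0$. By transversality there are a neighbourhood $G'$ of $x_0$ and a small aperture with the following property. For $x\in G'$, the open double cone with vertex $x$ and axis $e$ misses $\Sigma_0$ and $\overline\Omega\cap\operatorname{supp}\nabla\chi$, and $\Sigma_1$ cuts across its forward half where $\chi=1$. Choose any points $x=x_j\in G'$. It suffices to show that $\dn u_j(x_j)$ is negligible. We drop the index $j$.

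\emph{Step 1: a beam focused at $x$.} For $L=m\Lambda$, with $m$ to be chosen, put
$$U(z)=\int_{S^{d-1}}\exp\big(i\lambda\omega\cdot(z-x)+L(\omega\cdot e-1)\big)\,\dd\omega.$$
This solves the Helmholtz equation in $\RR^d$ and is tame, uniformly in $m$. Let $y=\lambda(z-x)/L$ and $(a+ib)^2=1-|y|^2+2iy\cdot e$. By rotation invariance and analytic continuation, $U=e^{-L}\int\cosh(L(a+ib)\omega_1)\,\dd\omega$. Since $ab=y\cdot e$ and $b^2\ge|y|^2-1$, there are $c,R$ depending only on the aperture such that
\begin{equation}\label{eq:tail}
|U|+|\nabla U|\lesssim\lambda^2(1+|z|)e^{-cL}
\end{equation}
outside the union of the cone and the ball $B(x,\rho)$, where $\rho=RL/\lambda$.

The field $\I(\bar U\nabla U)$ is divergence free. By \eqref{eq:tail} its flux through $\Sigma_1$ agrees, up to $\Oi$, with its flux through the part of the sphere $|z-x|=\lambda^N$ in the forward cone. For large fixed $N$, stationary phase shows that the latter flux is comparable to $\lambda^{2-d}\int e^{2L(\omega\cdot e-1)}\,\dd\omega$. Hence
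\begin{equation}\label{eq:flux}
\I\int_{\Sigma_1}\chi\bar U\,\dn(\chi U)\gtrsim\lambda^{-2d}.
\end{equation}

\emph{Step 2: an adjoint state.} Let $\psi$ and the constant $c_0$ solve
$$(\Delta+\lambda^2)\psi=c_0u,\qquad\int_\Omega\psi u=0,$$
with $\psi=\chi\bar U$ on $\Sigma_1$ and $\psi=0$ on the rest of $\partial\Omega$. By Lemmas~\ref{lem:gap} and~\ref{lem:tame}(a), $\psi$ exists and is tame uniformly in $m$. The constant $c_0=-F(\psi)$ is negligible. Fix $m$ so large that $e^{-cL}\|\psi\|_{C^1}\le e^{-\Lambda}$. Green's formula for $\chi U$ and $\psi$, together with \eqref{eq:tail}, gives
$$\int_{\partial\Omega\cap B(x,\rho)}U\dn\psi+\int_{\partial\Omega}\bar\psi\,\dn\psi-\int_{\Sigma_1}\chi\bar U\,\dn(\chi U)=\Oi.$$
The middle term equals $\|\nabla\psi\|^2-\lambda^2\|\psi\|^2$ and is real. So \eqref{eq:flux} implies
\begin{equation}\label{eq:lit}
\sup_{\partial\Omega\cap B(x,\rho)}|\dn\psi|\gtrsim\lambda^{-2d}.
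\end{equation}

\emph{Step 3: the shape derivative.} Keep $\psi$ fixed as a function on $\Omega_0$. Since $\fm(u,\psi)=0$,
$$F'(\psi)=(\fa'-\lambda^2\fm')(u,\psi)-c_0\fm(u',u)=-\int_{\partial\Omega}\dn u\,(Y\cdot\nabla\psi).$$
Here we used \eqref{eq:Had} and $\fm(u',u)=-\frac12\fm'(u,u)=\int_\Omega(Y\cdot\nabla u)u$. By Lemma~\ref{lem:gap} we may apply Lemma~\ref{lem:tame}(b) to this functional, with $f=\overline{\dn u\,\dn\psi}$. Thus $\dn u\,\dn\psi$ is negligible in $L^2(\partial\Omega)$.

By Chebyshev's inequality, for each $j$ one of the two factors is bounded by a fixed negligible sequence on a third of $\partial\Omega\cap B(x,\rho)$. By Lemma~\ref{lem:LM} that factor is negligible on the whole set. In view of \eqref{eq:lit}, for large $j$ it must be $\dn u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We first show that any two boundary points are joined by a finite chain of points, each of which sees the next. By Sard's theorem every boundary point sees another, and seeing is an open relation. So the classes of the equivalence relation it generates are unions of components of $\partial\Omega$. Suppose there are several classes, and take a closest pair of inequivalent points. The open segment between them misses $\partial\Omega$ and is normal to it at both ends. It cannot lie outside $\Omega$, because each component of $\RR^d\setminus\overline\Omega$ has connected boundary. So the two points see each other, a contradiction.

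Take $G\subseteq\Gamma$. If $F_{j,G}$ were negligible along a subsequence, then repeated use of Lemma~\ref{lem:see} and compactness would make $\dn u_j$ negligible on all of $\partial\Omega$. This contradicts Rellich's identity. Hence, for large $j$, a moderate sequence $B_j$ bounds $\|F_{j,G}\|^{-1}$ and the reciprocals of both gaps adjacent to $\lambda_j^2$.

Let $\lambda_j^2$ be an eigenvalue nearest to $s^2$. Let $u=\sum c_ku_k$ and let $\eta$ be the supremum in \eqref{eq:M}. Test functions in $H^1_0$ give $\sum|\lambda_k^2-s^2|^2\lambda_k^{-2}|c_k|^2\lesssim\eta^2$. Therefore
$$\|u-c_ju_j\|_{H^1}\lesssim s^2B_j\eta,\qquad|\lambda_j^2-s^2||c_j|\lesssim|s|\eta.$$
Test functions in $H^1_G$ now give $|c_j|\|F_{j,G}\|\lesssim s^4B_j\eta$. So $M(s)\lesssim|s|^5B_j^2$, and Theorem~\ref{thm:sg} completes the proof.
\end{proof}

\subsection{Optimality of the upper bound}\label{sec:opt}

Let $d=2$ and let $D$ be the domain enclosed by the outer boundary curve of $\Omega_-$. It is the image under $\Phi$ of a fixed Gevrey domain, so Lemmas~\ref{lem:scalar} and~\ref{lem:gap} apply to $D$. In particular $D$ is almost surely not a disc.

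\begin{thm}\label{thm:opt}
Almost surely the following holds if $\partial D$ has positive curvature. For each compact $\mathcal K\subset D$ there is $c>0$ such that, for all large $s$, there exist $\lambda\in[s,2s]$ and $v\in H^2(D)\cap H^1_0(D)$ vanishing near $\mathcal K$ with
$$\|v\|=1,\qquad\|(\Delta+\lambda^2)v\|\le\exp(-c\lambda^{1/\alpha}).$$
In particular, if $\Gamma\cap\partial D=\emptyset$ then $\max_{s\le\lambda\le2s}\log\|R(i\lambda,A)\|\gtrsim s^{1/\alpha}$ for large $s$.
\end{thm}

Scale $\partial D$ to have length $2\pi$, and let $\gamma(x)$, $x\in\TT=\RR/2\pi\ZZ$, be an arclength parametrisation. The billiard map acts on pairs $(x,p)$, where $p=\cos\varphi$ and $\varphi$ is the angle between the ray and the tangent.

We use Lazutkin's theorem in its Whitney smooth form \cite{KP,Laz}. Arbitrarily close to $\{p=1\}$ there is a smoothly embedded closed annulus in $\{|p|<1\}$, with coordinates $(\theta,\omega)$, and a compact set $\cD$ of positive measure with the following properties. For $\omega\in\cD$ the coordinate circle $C_\omega$ is an invariant graph on which the map is $\theta\mapsto\theta+\omega$. Moreover $|e^{in\omega}-1|\gtrsim|n|^{-\tau}$ for $n\ne0$, with $\tau$ fixed.

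After discarding a null set we may assume that $\cD$ has positive measure near each of its points. Write $C_\omega=\{p=S_\omega'(x)\}$, where $S_\omega(x)-I_\omega x$ is periodic, and regard $\theta$ and $\varphi$ as functions of $x$ on $C_\omega$. Primes on these functions now denote $x$-derivatives. For $\omega<\omega'$ we have $S_\omega'-S_{\omega'}'\asymp\omega'-\omega$.

For $x\le y\le x+2\pi$ put $r(x,y)=|\gamma(x)-\gamma(y)|$ and
$$\Psi(x,y)=r(x,y)+S_\omega(x)-S_\omega(y),\qquad\vartheta=\theta(y)-\theta(x)-\omega.$$
The derivatives $-r_x$ and $r_y$ are the cosines of the angles at the ends of the chord, and $r_{xy}>0$ inside the strip. Since $C_\omega$ is invariant, $\nabla\Psi$ vanishes on $\{\vartheta=0\}$, where $\Psi$ has a constant value $\Psi_0$. It follows that
\begin{equation}\label{eq:twist}
\Psi_x/\vartheta\ \text{ and }\ -\Psi_y/\vartheta\ \text{ are smooth and positive on the closed strip.}
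\end{equation}
These two functions agree on the edges of the strip, and $\Psi\le\Psi_0$ throughout. Let $\rho_\omega$ be the probability measure on $\TT$ proportional to $\sin\varphi\,\dd\theta$.

\begin{lem}\label{lem:two}
If $D$ is not a disc, every neighbourhood of $\{p=1\}$ contains two circles of the above kind with different measures $\rho_\omega$.
\end{lem}

\begin{proof}
Otherwise $\rho_\omega$ is constant along a sequence $\omega\to0$. Let $\varkappa$ be the curvature and $t$ the tangent angle. Lazutkin's coordinates satisfy $\dd\tilde x\propto\varkappa^{2/3}\dd x$ and $\tilde y\propto\varkappa^{-1/3}\sin(\varphi/2)$, and in them the map is $(\tilde x+\tilde y+O(\tilde y^3),\tilde y+O(\tilde y^4))$. Summing over one turn around $\partial D$ shows that $\rho_\omega\to\varkappa\,\dd x/2\pi$ weakly. So $\rho_\omega=\dd t/2\pi$ along the sequence.

Let $\mathcal L$ be the mean chord length on $C_\omega$ with respect to $\theta$, and let $h=\gamma\cdot\nu$, so that $\int h\,\dd t=2\pi$. Summation by parts along an orbit shows that $\mathcal L$ is the mean of $2h\sin\varphi$. Since $\rho_\omega=\dd t/2\pi$, it is also the mean of $2\sin\varphi$. The mean of $\varphi$ is $\omega/2$, so $\mathcal L\le2\sin(\omega/2)$, with equality only if $\varphi$ is constant.

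Now average $\Psi\le\Psi_0$ over the chords from tangent angle $t$ to $t+\omega$. Their mean length is then at most $\mathcal L$. It is at least $2\sin(\omega/2)$, which is the mean of their projections onto the direction $t+\omega/2$; compare \cite{BBS}. Hence $\varphi\equiv\omega/2$. As in \cite{Gut}, this says that $\int_{-\omega/2}^{\omega/2}\varkappa(t+a)^{-1}\sin a\,\dd a=0$ for all $t$. Letting $\omega\to0$ shows that $\varkappa$ is constant.
\end{proof}

We work with the single layer potential
$$\mathcal Sf(z)=\frac{i\lambda}4\int_\TT H_0^{(1)}(\lambda|z-\gamma(x)|)f(x)\,\dd x,\qquad Vf=\mathcal Sf|_{\partial D}.$$
The norm of $V$ on each $H^k(\TT)$ is polynomially bounded in $\lambda$. If $u$ is a normalised Dirichlet eigenfunction of $D$ with eigenvalue $\lambda^2$, then $\phi=\lambda^{-1}\dn u$ satisfies $\|\phi\|\asymp1$ and $V\phi=0$.

Conversely, suppose that $\|f\|_{H^3}\le\lambda^C$ and $\|Vf\|\le\eta$. By interpolation $\|Vf\|_{H^{3/2}}\le\lambda^C\eta^{1/2}$. Subtracting an $H^2$-extension of $Vf$ from $\mathcal Sf$ gives $v\in H^2(D)\cap H^1_0(D)$ with
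\begin{equation}\label{eq:lift}
\|v-\mathcal Sf\|_{H^2(D)}+\|(\Delta+\lambda^2)v\|+\|\lambda^{-1}\dn v-f\|\le\lambda^C\eta^{1/2}.
\end{equation}
For the last term we used the jump relation and the bound $\|\dn U\|\lesssim\lambda\|U\|_{H^1(\partial D)}$ for outgoing solutions outside a convex obstacle \cite{ML}.

Put $\Lambda=\lambda^{1/\alpha}$, $\kappa=\min\{1/5,1-1/\alpha\}$ and $\ell=\lambda^\epsilon$, where $0<\epsilon<\min\{\kappa^2,1/(4\tau)\}$. For $\omega\in\cD$ define
$$m_\omega=(\sin\varphi)^{1/2},\qquad e_n=(\theta'/2\pi)^{1/2}e^{i\lambda S_\omega+in\theta},\qquad n\in\ZZ-\lambda I_\omega.$$
In these formulas we replace $S_\omega-I_\omega x$, $\theta-x$ and $\log m_\omega$ by their Fourier partial sums of degree $\ell$. This changes them by $\Oi$ in $C^\infty$. It also makes them holomorphic, with bounded derivatives of every order and Lipschitz dependence on $\omega$, in any strip of width $O(1/\ell)$. The $e_n$ form an orthonormal basis of $L^2(\TT)$. Let $\mathcal H^+_\omega(b)$ and $\mathcal H^-_\omega(b)$ be the closed spans of those with $n\ge b$ and $n\le b$ respectively. All estimates below are for large $\lambda$ and uniform in $\omega\in\cD$.

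\begin{lem}\label{lem:jump}
Let $\omega\le\omega'$ lie in $\cD$, let $b\ge-2\ell$ and $b'\le2\ell$, and suppose that $q=\lambda(\omega'-\omega)+b-b'$ satisfies $\lambda^\kappa\lesssim q\lesssim\lambda$. If $f\in m_\omega^{\pm1}\mathcal H^+_\omega(b)$ and $g\in m_{\omega'}^{\pm1}\mathcal H^-_{\omega'}(b')$ are unit vectors, with any choice of signs, then
$$|\langle f,g\rangle|+|\langle Vf,g\rangle|+|\langle Vg,f\rangle|\le\exp(-cq^{1/\alpha}).$$
\end{lem}

\begin{proof}
We may assume that the expansions of $f$ and $g$ are finite. Let $\delta=q^{1/\alpha-1}$, so that $\delta\ell\le1$, and let $g^*(z)=\overline{g(\bar z)}$. If $\I z\asymp\I z'\asymp\delta$, then $\I\theta\asymp\delta$ at these points and $\I(S_\omega-S_{\omega'})(z')\gtrsim\delta(\omega'-\omega)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:fg}
|f(z)g^*(z')|\lesssim\delta^{-1}e^{-c\delta q}\,\big|e^{i\lambda(S_\omega(z)-S_\omega(z'))}\big|.
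\end{equation}
Since $\delta q=q^{1/\alpha}$, shifting the contour to $\I z=\delta$ bounds $\langle f,g\rangle$.

Write $r=2\sin(\frac{y-x}2)r_0$, where $r_0$ is a positive Gevrey function on $\TT^2$. Replace $r_0$ by its Fourier partial sum of degree $c_1q$. This changes $V$ by $O(\exp(-cq^{1/\alpha}))$. For small $c_1$, the new $r_0$ has bounded derivatives in the complex neighbourhood of size $O(\delta)$ used below. We must estimate
$$\int_\TT\int_x^{x+2\pi}H_0^{(1)}(\lambda r(x,y))f(x)g^*(y)\,\dd y\,\dd x.$$
We deform the contour along the level curves of $\Psi$. Form the field $\mathcal Z=(-\Psi_y\partial_x+\Psi_x\partial_y)/\vartheta$ from the untruncated functions. By \eqref{eq:twist} it is smooth, has positive components and is tangent to the edges of the strip. Also $\mathcal Z\Psi=0$. Choose $N$ with $\delta^N\le\lambda^{-1}$, and move $(x,y)$ to
$$(z,z')=\sum_{k<N}\frac{(it)^k}{k!}\mathcal Z^k(x,y),\qquad0\le t\le\delta.$$
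By tangency, $\sin\frac{z'-z}2=(1+O(\delta))\sin\frac{y-x}2$, so $\R r>0$ off the edges. The edges move within complex lines on which $\dd z\wedge\dd z'$ vanishes, and the singularity there is logarithmic. By Stokes' theorem the integral is unchanged.

At $t=\delta$ we have $\I z\asymp\I z'\asymp\delta$, and Taylor's formula gives $\I\Psi(z,z')=O(\lambda^{-1})$ for the truncated phase. Now combine \eqref{eq:fg} with the bound $|H_0^{(1)}(\zeta)|\lesssim|\zeta|^{-1/2}|e^{i\zeta}|$ for $\R\zeta>0$. This estimates $\langle Vf,g\rangle$. For $\langle Vg,f\rangle$ use $t=-\delta$.
\end{proof}

The next lemma shows that a solution of $V\phi=0$ can be cut along any of the circles $C_\omega$.

\begin{lem}\label{lem:cut}
For $\omega\in\cD$ let $W=m_\omega Vm_\omega$. There are $b\in[-2\ell,2\ell]$ and an operator $B$ with $\|B\|\le\lambda^C$ such that
$$\|W\Pi^0-(\Pi^0+BQ)W\|=\Oi.$$
Here $\Pi^0$ is the orthogonal projection onto $\mathcal H^+_\omega(b)$, and $Q$ is the orthogonal projection onto the span of certain $e_n$ with $|n|\le2\ell$.
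\end{lem}

\begin{proof}
We claim that for $|n|\le\lambda^{1/5}$,
\begin{equation}\label{eq:diag}
We_n=\big(d_n+O_{C^\infty}(\lambda^{-1/2})\big)e_n,\qquad d_n=\tfrac12\big(i+e^{i(\lambda\Psi_0-n\omega)}\big).
\end{equation}
In $We_n(y)/e_n(y)$ use $\vartheta$ as the variable of integration. Then $n$ enters only through $e^{-in(\vartheta+\omega)}$, which does not depend on $y$. The phase $\Psi$ has the single critical point $\vartheta=0$, with critical value $\Psi_0$. There
$$\Psi_{xx}=-r_{xy}\,\theta'(x)/\theta'(y),\qquad r_{xy}=\sin\varphi(x)\sin\varphi(y)/r.$$
By stationary phase and $H_0^{(1)}(\zeta)\sim(2/\pi\zeta)^{1/2}e^{i(\zeta-\pi/4)}$, this point contributes $\frac12e^{i(\lambda\Psi_0-n\omega)}+O((1+n^2)/\lambda)$. Near the diagonal the phase is non-stationary, so integration by parts localises the integral to $|x-y|\le\lambda^{-0.99}$. Taylor expansion and the formula $\int_\RR H_0^{(1)}(|t|)e^{ipt}\,\dd t=2(1-p^2)^{-1/2}$ then give the contribution $i/2+O(\lambda^{-1/2})$. Both computations may be differentiated in $y$. This proves \eqref{eq:diag}, and the same argument applies to $\bar e_n$.

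The kernel of $W$ is symmetric, so its matrix satisfies
\begin{equation}\label{eq:mat}
|W_{nn'}-d_n\delta_{nn'}|\le C_N\lambda^{-1/2}(1+|n-n'|)^{-N}\quad\text{if }\min\{|n|,|n'|\}\le\lambda^{1/5}.
\end{equation}
By the Diophantine condition, at most one $n$ with $|n|\le2\ell$ has $|d_n|<\lambda^{-1/4}$. Choose whichever of $[-2\ell,0)$ and $[0,2\ell)$ avoids it. Let $b$ be its midpoint, and let $Q$ and $Q'$ be the projections corresponding to this interval and to its middle third.

By \eqref{eq:mat} and a Neumann series, $QWQ$ is invertible on the range of $Q$, and the entries of the inverse are $O(\lambda^{1/4}(1+|n-n'|)^{-N})$. Hence $Q'=Q'(QWQ)^{-1}QW+\Oi$. The commutator $[W,\Pi^0]$ involves only entries with $n,n'$ on opposite sides of $b$. Those with $|n|,|n'|>\lambda^{1/5}$ are handled by Lemma~\ref{lem:jump}, and the rest by \eqref{eq:mat}. This gives $[W,\Pi^0]=[W,\Pi^0]Q'+\Oi$. So we may take $B=[W,\Pi^0]Q'(QWQ)^{-1}$.
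\end{proof}

With $m=m_\omega$, define
$$\Pi_\omega=m\Pi^0m^{-1},\qquad\cE_\omega=V\Pi_\omega-m^{-1}(\Pi^0+BQ)mV.$$
The $\Pi_\omega$ are uniformly bounded projections, $\|\cE_\omega\|=\Oi$, and $V\Pi_\omega\phi=\cE_\omega\phi$ whenever $V\phi=0$. We use semiclassical terminology with parameter $1/\lambda$. The operator $\Pi_\omega$ is a Fourier projection conjugated by a change of variables and by multiplication by $e^{i\lambda S_\omega}$ times a smooth amplitude. So its range is microlocalised in $\{p\ge S_\omega'\}$ and its kernel in $\{p\le S_\omega'\}$.

\begin{lem}\label{lem:alt}
Let $\cD'\subseteq\cD$ have positive measure, and let $\mathcal B$ be the smallest closed annulus containing the circles $C_\omega$, $\omega\in\cD'$. There is $c>0$ such that for each eigenfunction with large $\lambda$ one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\|V\Pi_\omega\phi\|\le e^{-c\Lambda}$ for some $\omega\in\cD'$;
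\item[\textup{(ii)}] there is a trigonometric polynomial $f$ of degree at most $2\lambda$, microlocalised in $\mathcal B$, with $\|f\|=1$ and $\|Vf\|=\Oi$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\omega_1>\dots>\omega_J$ in $\cD'$, separated by at least $1/\Lambda$, with $J\asymp\Lambda$. Write $\Pi_k$ and $\cE_k$ for the corresponding operators. Put $\Pi_0=1$, $\Pi_{J+1}=0$ and $P_k=\Pi_k-\Pi_{k+1}$, so that $\sum_{k=0}^JP_k=1$. In this proof $\eta$ denotes various quantities which are $\Oi$.

For two circles with indices $k\ne l$, the number $q$ in Lemma~\ref{lem:jump} satisfies $|k-l|\lambda/\Lambda\lesssim q\lesssim\lambda$. Hence $q^{1/\alpha}\gtrsim|k-l|+\lambda^c$. The lemma gives $\Pi_k\Pi_l=\Pi_{\max\{k,l\}}+O(\eta e^{-c|k-l|})$. For $l>k$ the same bound applies to
$$\cE_k\Pi_l=-V(1-\Pi_k)\Pi_l+m^{-1}(1-\Pi^0-BQ)mV\Pi_l,$$
and for $l<k$ it applies to $\cE_k(1-\Pi_l)$. So for some $\beta>0$,
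$$\|P_kP_l\|\le\eta e^{-2\beta|k-l|}\quad(k\ne l),\qquad\|\cE_kP_l\|\le\eta e^{-2\beta|k-l|}.$$

We need a version of this involving only the local norms $a_l=\|P_l\phi\|$. Let $\mathcal R=\sum_{k\ne l}P_kP_l$. Then $\sum_lP_l^2=1-\mathcal R$, and so
$$\cE_k\phi=\sum_{n\ge0}\sum_l(\cE_k\mathcal R^nP_l)P_l\phi.$$
The operator $\cE_k\mathcal R^nP_l$ is a sum of at most $(J+1)^{2n}$ products $\cE_kP_{k_1}\cdots P_{k_{2n}}P_l$ with $k_{2i-1}\ne k_{2i}$. As in the Cotlar--Stein lemma, group adjacent factors in pairs in the two possible ways and take the geometric mean. Each product then has norm at most $(C\eta)^{(n+1)/2}e^{-\beta|k-l|}$. Summing, we obtain
\begin{equation}\label{eq:local}
\|V\Pi_k\phi\|\le\eta\max_le^{-\beta|k-l|}a_l,\qquad1\le k\le J.
\end{equation}

Let $k_0=\lfloor J/2\rfloor$, and let $k$ maximise $e^{-\beta|k-k_0|}a_k$. If the maximum is at most $e^{-\beta J/8}$, then (i) holds at $\omega_{k_0}$. Otherwise $a_k>e^{-\beta J/8}$ and $|k-k_0|\le J/8+O(1)$. By maximality $a_l\le e^{\beta|k-l|}a_k$ for all $l$. So \eqref{eq:local}, applied to $k$ and $k+1$, gives $\|VP_k\phi\|\le\eta a_k$. Also $\|(P_0+P_J)P_k\phi\|\le\eta e^{-\beta J/2}\le\eta a_k$. Thus $f=P_k\phi/a_k$ satisfies $f=(\Pi_1-\Pi_J)f+O(\eta)$, and it is microlocalised in $\mathcal B$. Removing the frequencies beyond $2\lambda$ and renormalising changes $f$ by $O(\eta)$. This gives (ii).
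\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Enlarge $\mathcal K$ to a compact neighbourhood $\mathcal K'\subset D$. For $z\in\mathcal K'$ the function $r_z(x)=|z-\gamma(x)|$ satisfies $|r_z'|\le1-2c_0$ with $c_0>0$. By Lemma~\ref{lem:two} there are circles $C_{\omega_\pm}$ in $\{p>1-c_0\}$ and a continuous real function $a$ with $\pm\int a\,\dd\rho_{\omega_\pm}>0$. By density we may take $a=Y\cdot\nu$, where $X$ is a finite combination of the $X_n$.

The two circles are uniquely ergodic. So we may surround them by annuli $\mathcal B_\pm\subset\{p>1-c_0\}$, as in Lemma~\ref{lem:alt}, so thin that
\begin{equation}\label{eq:sign}
\pm\int a\sin\varphi\,\dd\mu>0\quad\text{for every non-zero invariant measure $\mu\ge0$ on }\mathcal B_\pm.
\end{equation}

\emph{Step 1: for large $\lambda$, alternative \textup{(ii)} cannot hold for both annuli.} Suppose it does along a sequence, with functions $f_\pm$. Pass to a subsequence on which they have semiclassical measures $\mu_\pm$. These are probability measures on $\mathcal B_\pm$. Microlocally in $|p|<1$, the operator $V$ is the sum of a pseudodifferential operator with symbol $i/(2\sin\varphi)$ and a Fourier integral operator with phase $r$; compare \cite{HZ}. After composition on both sides with a quantisation of $(\sin\varphi)^{1/2}$ it becomes $\frac12(i+U)$ to leading order. Here $U$ has amplitude of modulus $(\lambda r_{xy}/2\pi)^{1/2}$, so it is a microlocally unitary quantisation of the billiard map. By Egorov's theorem $\mu_\pm/\sin\varphi$ is invariant. Thus, by \eqref{eq:sign}, the integrals $\int a|f_\pm|^2$ have non-zero limits of opposite signs.

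On the other hand, \eqref{eq:lift} turns $f_\pm$ into quasimodes with error $\Oi$. Project these onto the eigenfunctions in a suitable window of width $\Oi$ about $\lambda^2$. We get polynomially bounded combinations $v_\pm$ of these eigenfunctions with $f_\pm=\lambda^{-1}\dn v_\pm+\Oi$. Lemma~\ref{lem:scalar} then gives
$$\int a|f_\pm|^2=\|v_\pm\|^2\int a|\phi|^2+\Oi,$$
which is incompatible with opposite signs.

\emph{Step 2: choice of the eigenfunction.} Let $\mathcal A$ quantise a non-zero smooth symbol compactly supported in $\{p<1\}$ and above both annuli. By the local Weyl law for boundary values \cite{HZ}, the average of $\|\mathcal A\phi\|^2$ over the eigenvalues $\lambda\le s$ has a positive limit as $s\to\infty$. So for large $s$ there is an eigenfunction with $\lambda\in[s,2s]$ and $\|\mathcal A\phi\|\gtrsim1$. By Step~1 there is a circle $C_\omega$ in one of the annuli for which $f=\Pi_\omega\phi$ satisfies $\|Vf\|\le e^{-c\Lambda}$. Since $\mathcal A(1-\Pi_\omega)=\Oi$, we have $\|f\|\gtrsim1$. Also $\|f\|_{H^3}\le\lambda^C$. Hence \eqref{eq:lift} gives $v$ with $\|(\Delta+\lambda^2)v\|\le e^{-c\Lambda}$. As $\lambda\lesssim\|\dn v\|\lesssim\|\Delta v\|$, we have $\|v\|\gtrsim\lambda^{-1}$.

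\emph{Step 3: smallness in the interior.} For $z\in\mathcal K'$, replace $r_z$ in the integral $\mathcal Sf(z)$ by its Fourier partial sum of degree $c_1\lambda$, at a cost $O(e^{-c\Lambda})$. Shift the contour to $\I x=\Lambda/\lambda$. There $|f|\le\lambda^C|e^{i\lambda S_\omega}|$, and $\I(r_z+S_\omega)\ge c_0\Lambda/(2\lambda)$. So $|\mathcal Sf|\le e^{-c\Lambda}$ on $\mathcal K'$. By \eqref{eq:lift} and interior estimates, $v$ is $O(e^{-c\Lambda})$ in $H^2$ near $\mathcal K$. Cutting $v$ off there and normalising proves the first assertion.

For the second, take $\mathcal K=D\setminus\Omega_-$ and apply $i\lambda-A$ to $(v,i\lambda v,0)\in D(A)$.
\end{proof}

\begin{rem}
Randomness enters the lower bound only through Lemma~\ref{lem:scalar}. The conclusion of Theorem~\ref{thm:opt} therefore also holds for any Gevrey domain with positive curvature whose large eigenvalues are simple and satisfy $\lambda_{j+1}-\lambda_j\ge\lambda_j^{-N}$ for some $N$.
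\end{rem}

\section{Energy decay}\label{sec:energy}

We pass from frequency to time by the following theorem of Batty and Duyckaerts \cite{BD}.

\begin{thm}\label{thm:BD}
Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ and have no spectrum on $i\RR$. Suppose that $\|R(is,A)\|\le N(|s|)$, where $N$ is continuous and increasing, and put $N_{\log}(s)=N(s)\log\big((1+N(s))(1+s)\big)$. Then $\|T(t)A^{-1}\|=O(1/N_{\log}^{-1}(ct))$ as $t\to\infty$, for some $c>0$.
\end{thm}

Here is the precise form of Theorem~\ref{thm:int}.

\begin{thm}\label{thm:energy}
Almost surely the following holds for all admissible $(\Omega_+,\Gamma)$. As $t\to\infty$ we have $\|T(t)A^{-1}\|=O((\log t)^{-\alpha})$, and $E_{z_0}(t)=o((\log t)^{-2\alpha})$ for every $z_0\in D(A)$. If $d=2$ and the outer boundary curve of $\Omega_-$ has positive curvature and does not meet $\Gamma$, then
$$\|T(t)A^{-1}\|\asymp(\log t)^{-\alpha}\qquad\text{for all large }t.$$
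\end{thm}

\begin{proof}
By Theorems~\ref{thm:sg} and~\ref{thm:ub} we may take $N(s)=C\exp(Cs^{1/\alpha})$ in Theorem~\ref{thm:BD}. This gives the first bound. Since $\|T(t)A^{-2}\|\le\|T(t/2)A^{-1}\|^2$ and $D(A^2)$ is dense in $D(A)$, the statement about $E_{z_0}(t)=\frac12\|T(t)z_0\|^2$ follows.

For the lower bound, apply Theorem~\ref{thm:opt} with $s=C(\log t)^\alpha$, and let $z$ be $(v,i\lambda v,0)$ normalised in $Z$. If $C$ is large then
$$\|T(t)z-e^{i\lambda t}z\|\le t\|(i\lambda-A)z\|\le\tfrac12.$$
Hence $\frac12\le\|T(t)A^{-1}\|\|Az\|\lesssim(\log t)^\alpha\|T(t)A^{-1}\|$.
\end{proof}

\begin{rem}
(a) In the planar convex case, let $\rho(t)>0$ satisfy $\rho(t)=o((\log t)^{-2\alpha})$. By the uniform boundedness principle there is $z_0\in D(A)$ for which $E_{z_0}(t)/\rho(t)$ is unbounded.

(b) Some geometric hypothesis is needed for sharpness, since the decay is polynomial when no ray is trapped. We have not proved sharpness for other kinds of stable trapping or for $d\ge3$, where invariant tori no longer separate phase space.
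\end{rem}

The same results hold for the damped wave equation $u_{tt}+bu_t=\Delta u$ on $\Omega=\Phi(\Omega_0)$ with Dirichlet conditions. Here $b\ge0$ is any bounded function with a positive lower bound on some non-empty open set $\mathcal O$. To see this, apply Theorem~\ref{thm:ub} to all the domains $\Omega_0\setminus\overline B$, where $B$ is a rational ball with $\overline B\subset\Omega_0$. Choose $B$ with $\Phi(\overline B)\subset\mathcal O$, and choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $\Phi(\overline B)$. Suppose that a unit vector $(u,v)$ solves the resolvent equation at $is$ with error $\delta^2\le1$. Dissipation and Caccioppoli's inequality give
$$\|(\Delta+s^2)u\|+\|u\|_{H^1(\operatorname{supp}\chi)}\lesssim|s|\delta.$$
Applying \eqref{eq:M} to $(1-\chi)u$ with $\Gamma=\Phi(\partial B)$ yields $1\lesssim s^2M(s)\delta$, as in Theorem~\ref{thm:sg}. So almost surely, for every such $b$, classical solutions have energy $o((\log t)^{-2\alpha})$. If $\Omega$ is a convex planar domain with positive curvature and $b$ has compact support in $\Omega$, then Theorem~\ref{thm:opt} with $\mathcal K=\operatorname{supp}b$ shows that this rate is sharp.

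\end{document}
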